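# A short proof of the correspondence between crystallographic arrangements and finite Weyl groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz proved that crystallographic arrangements correspond bijectively, up to equivalence, to connected simply connected Cartan schemes whose real roots form a finite root system. We prove both directions from the definitions, using three elementary lemmas on bases. The main observation is that alternating mutations of two entries of a base list the roots of a plane in circular order. This gives the rank two axioms of a Cartan scheme and its root system. It also supplies the hypothesis of a diamond argument that identifies objects with chambers. No result on Weyl groupoids, Coxeter groups or chamber complexes is used.

## 1. The theorem

Let $r\ge1$, $I=\{1,\dots,r\}$, $V=\mathbb R^r$ and $\mathbb N=\{0,1,2,\dots\}$. Let $E=(e_i)_{i\in I}$ be the standard basis of $\mathbb Z^I$. We write $\mathbb NS$ and $\mathbb ZS$ for the sets of linear combinations of $S$ with coefficients in $\mathbb N$ and $\mathbb Z$.

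**Arrangements.** Let $R\subset V^*\setminus\{0\}$ be finite and *reduced*, meaning that $R\cap\mathbb R\alpha=\{\pm\alpha\}$ for all $\alpha\in R$. Its elements are called *roots*. A point of $V$ is *generic* if no root vanishes at it. The connected components of the set of generic points are the *chambers* of the arrangement $\mathcal A=\{\ker\alpha:\alpha\in R\}$.

The pair $(\mathcal A,R)$ is *crystallographic* if every chamber $K$ is an open simplicial cone and $R\subset\mathbb ZB^K$. Here $B^K$ consists of the $r$ roots that are positive on $K$ and define its walls. Since $R$ determines $\mathcal A$, we simply call $R$ crystallographic. Two such sets are *equivalent* if a linear isomorphism maps one onto the other.

**Cartan schemes** [HY, CH]. A *Cartan scheme* consists of a nonempty set $A$ of objects, maps $\rho_i:A\to A$ for $i\in I$, and integer matrices $(c^a_{ij})_{i,j\in I}$ for $a\in A$, such that:

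- (M1) $c^a_{ii}=2$, and $c^a_{ij}\le0$ for $i\ne j$;
- (M2) $c^a_{ij}=0$ implies $c^a_{ji}=0$;
- (C1) $\rho_i^2=\mathrm{id}$;
- (C2) $c^{\rho_ia}_{ij}=c^a_{ij}$.

Two Cartan schemes are *equivalent* if they differ only by renaming objects and indices.

Define the involution $\sigma_i^a\in GL(\mathbb Z^I)$ by $\sigma^a_i(e_j)=e_j-c^a_{ij}e_i$, and regard it as a morphism from $a$ to $\rho_ia$. Let $\operatorname{Hom}(a,b)$ be the set of linear maps obtained by composing such morphisms along walks from $a$ to $b$. These sets form the *Weyl groupoid*. The scheme is *connected* if no $\operatorname{Hom}(a,b)$ is empty, and *simply connected* if $\operatorname{Hom}(a,a)=\{\mathrm{id}\}$ for all $a$.

The set of *real roots* at $a$ is
$$R^a=\{w(e_j): b\in A,\ w\in\operatorname{Hom}(b,a),\ j\in I\}.$$
The real roots *form a finite root system* if every $R^a$ is finite and the following hold:

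- (R1) $R^a=R^a_+\cup-R^a_+$, where $R^a_+=R^a\cap\mathbb N^I$;
- (R2) $R^a\cap\mathbb Ze_i=\{\pm e_i\}$;
- (R3) $\sigma^a_i(R^a)=R^{\rho_ia}$;
- (R4) $(\rho_i\rho_j)^{m^a_{ij}}a=a$ for $i\neq j$, where $m^a_{ij}=|R^a\cap(\mathbb Ne_i+\mathbb Ne_j)|$.

Call a Cartan scheme *admissible* if it is connected and simply connected and its real roots form a finite root system. We do not assume that $A$ is finite.

> **Theorem** (Cuntz [Cu1, Theorems 1.1 and 5.4]).
>
> 1. Let $R$ be crystallographic and let $B$ be an ordering of some $B^K$. The scheme $\mathcal C(R,B)$ constructed in Section 4 is admissible. It has $B$ as an object, and its real roots there are the coordinate vectors of the elements of $R$ in the basis $B$.
> 2. Let $\mathcal C$ be admissible and let $o$ be an object. Then $R^o\subset\mathbb R^I\cong V^*$ is crystallographic, and $\mathcal C$ is equivalent to $\mathcal C(R^o,E)$.
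> 3. The assignments $R\mapsto\mathcal C(R,B)$ and $\mathcal C\mapsto R^o$ induce mutually inverse bijections on equivalence classes, independent of the choices of $B$ and $o$.

## 2. Earlier proofs and what is new

In the original proof [Cu1], the objects of the scheme are equivalence classes of words describing galleries. Axiom (R4) is checked by passing to a quotient arrangement, together with determinant and matrix arguments. Surjectivity of the correspondence is quoted from Heckenberger and Welker [HW, Corollary 4.7]. Their paper identifies the Coxeter complex of a Weyl groupoid with the complex of a simplicial arrangement. It builds on parabolic subgroupoids and on the theory of the length function due to Heckenberger and Yamane [HY].

Cuntz, Mühlherr and Weigel [CMW2] gave a second proof. It also covers infinite root systems, which we do not treat. It labels walls by a type function on a gated chamber complex, using the theory developed in [CMW1]. That paper also records, without reproving it, the known fact that $\mathrm{id}\in\operatorname{Hom}(a,b)$ forces $a=b$.

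Closest in method is the short proof of a Matsumoto theorem by Gorelik, Hinich and Serganova [GHS]. They assume as an axiom that a vertex of their graph is determined by its positive roots. For Cartan schemes, this is the main point that has to be proved.

**What is new** is a proof of the whole theorem that needs none of this supporting theory. It makes three simplifications.

- Objects are ordered bases, and the morphism between two of them is the change of coordinates. Connectedness and simple connectedness are then immediate. Neither classes of words nor a consistent labelling of all walls is needed.
- One planar observation, Lemma 3, does all the rank two work in both directions.
- The appeal to [HW] and [HY] is replaced by a minimization (Lemma 2) and a single induction showing that a directed graph has only one sink (Step 3). Reduced words, Coxeter presentations and the Coxeter complex do not enter.

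The individual devices have precedents. Ordered bases serve as objects in [Cu2], and Yamane [Y] defines generalized root systems by families of bases with the exchange property (1) below. Lemma 1(b) is Cuntz's wall-crossing lemma [Cu1, Lemma 2.8], reproved by reduction modulo a root as in [GHS]. Lemma 2 is the classical descent argument for reflection groups. Step 3 is an instance of Newman's diamond lemma [N], with rank two polygons as diamonds, in the tradition of Tits and Deligne [D]. All of these arguments are given in full.

## 3. Bases and mutations

In this section $R\subset V^*\setminus\{0\}$ is finite and reduced. A *base* is an ordered basis $B=(\beta_i)_{i\in I}$ of $V^*$, consisting of roots, with $R\subset\mathbb NB\cup-\mathbb NB$. Put
$$P(B)=R\cap\mathbb NB,\qquad K(B)=\{v\in V:\beta_i(v)>0\text{ for all }i\}.$$
Every $v\in K(B)$ is generic and satisfies $P(B)=\{\alpha\in R:\alpha(v)>0\}$. We need two simple facts.

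**(F1)** *$R$ is crystallographic if and only if every generic point lies in $K(B)$ for some base $B$. In that case the bases are the orderings of the sets $B^K$.*

Indeed, if $B$ is a base, then $K(B)$ is an open simplicial cone of generic points with no generic point on its boundary. So it is a chamber, and $B^{K(B)}$ is the set of entries of $B$. Conversely, let $R$ be crystallographic and $K$ a chamber. A root with coordinates of both signs in the basis $B^K$ would take both signs on $K$, and hence vanish somewhere on $K$. So every ordering $B$ of $B^K$ is a base, and $K(B)=K$.

**(F2)** *A linearly independent set $S$ is determined by $\mathbb NS$. In particular, $P(B)$ determines the base $B$ up to order.*

Indeed, $S$ consists of the nonzero elements of $\mathbb NS$ that are not sums of two nonzero elements of $\mathbb NS$. The second statement follows because $\mathbb NP(B)=\mathbb NB$.

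Call a base $B'=(\beta'_j)$ an *$i$-mutation* of a base $B=(\beta_j)$ if
$$\beta'_i=-\beta_i\qquad\text{and}\qquad\beta'_j\in\beta_j+\mathbb Z\beta_i\quad\text{for all }j\ne i.$$

**Lemma 1.**

(a) *If $B'$ is an $i$-mutation of $B$, then*
$$P(B')=\bigl(P(B)\setminus\{\beta_i\}\bigr)\cup\{-\beta_i\}.\tag{1}$$

(b) *If $R$ is crystallographic, every base $B$ has exactly one $i$-mutation $\mu_iB$, and $\mu_i\mu_iB=B$.*

*Proof.* (a) The coordinates of a vector at the indices $j\ne i$ are the same in $B$ and in $B'$. For a root other than $\pm\beta_i$, one of these coordinates is nonzero, and it determines the sign of the root in both bases.

(b) Define $v\in V$ by $\beta_i(v)=-\varepsilon$ and $\beta_j(v)=1$ for $j\ne i$. For small $\varepsilon>0$, all roots in $P(B)\setminus\{\beta_i\}$ are positive at $v$. So $v$ is generic. By (F1) it lies in $K(B')$ for some base $B'$, and this base satisfies (1).

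Since $-\beta_i\in\mathbb NB'$, the entries of $B'$ cannot all lie in $P(B)$. By (1), one of them is $-\beta_i$. Again by (1), the sets $\mathbb NB=\mathbb NP(B)$ and $\mathbb NB'=\mathbb NP(B')$ have the same image in $V^*/\mathbb R\beta_i$. The images of $B\setminus\{\beta_i\}$ and $B'\setminus\{-\beta_i\}$ are bases of this quotient, so they coincide by (F2). Thus we can order $B'$ so that $\beta'_i=-\beta_i$ and $\beta'_j\in\beta_j+\mathbb R\beta_i$. The coefficients are integers because $R\subset\mathbb ZB$.

For uniqueness, (1) and (F2) determine the entries of an $i$-mutation, and their classes modulo $\mathbb R\beta_i$ determine their positions. Finally, being an $i$-mutation is a symmetric relation. ∎

For a generic point $v$, put
$$h_v(B)=|\{\alpha\in P(B):\alpha(v)<0\}|.$$
By (1), an $i$-mutation lowers $h_v(B)$ by one if $\beta_i(v)<0$, and raises it by one otherwise.

**Lemma 2.** *Let $X$ be a nonempty set of bases that contains an $i$-mutation of each of its members, for every $i$. Then every generic point $v$ lies in $K(B)$ for some $B\in X$. In particular, $R$ is crystallographic.*

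*Proof.* Choose $B\in X$ with $h_v(B)$ minimal. Then $\beta_i(v)>0$ for all $i$. The last assertion follows from (F1). ∎

**Lemma 3.** *Let $R$ be crystallographic, $B$ a base and $i\neq j$. Put $U=\mathbb R\beta_i+\mathbb R\beta_j$ and $m=|P(B)\cap U|$. Apply $\mu_i,\mu_j,\mu_i,\dots$ in turn to obtain bases $B=B_0,B_1,B_2,\dots$. Let $\gamma_k$ be the entry of $B_{k-1}$ that is negated in step $k$. Then:*

(a) *$\{\gamma_1,\dots,\gamma_m\}=P(B)\cap U$;*

(b) *the $j$-th entry of $\mu_iB$ equals $\beta_j$ if and only if $m=2$;*

(c) *$B_{2m}=B$.*

*Proof.* Put $\gamma_0=-\beta_j$. For every $k\ge0$, the entries of $B_k$ in positions $i$ and $j$ are $-\gamma_k$ and $\gamma_{k+1}$, in some order. By the definition of mutation,
$$\gamma_{k+1}\in-\gamma_{k-1}+\mathbb Z\gamma_k\qquad(k\ge1).$$
So all $\gamma_k$ lie in $U$. Identify $U$ with the plane by $\beta_i=(1,0)$ and $\beta_j=(0,1)$. The recursion gives
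$$\det(\gamma_k,\gamma_{k+1})=\det(\gamma_{k-1},\gamma_k)=\dots=\det(\gamma_0,\gamma_1)=1.$$
Thus $\gamma_{k+1}$ lies counterclockwise from $\gamma_k$, at an angle strictly between $0$ and $\pi$. No root lies strictly between them, because $s\gamma_k+t\gamma_{k+1}$ with $s,t>0$ has coordinates of both signs in the base $B_k$. As $R$ is reduced, *$\gamma_{k+1}$ is the next root of $U$ after $\gamma_k$ in counterclockwise order.*

The roots in $U$ are the $m$ elements of $P(B)\cap U$, which lie in the closed first quadrant, and their negatives. Since $\gamma_1=\beta_i$, we obtain (a), together with
$$\gamma_m=\beta_j,\qquad\gamma_{k+m}=-\gamma_k.$$
Part (b) follows because the $j$-th entry of $\mu_iB$ is $\gamma_2$.

By (1), during the first $2m$ steps every root in $U$ changes sign twice, and no other root changes sign. Hence $P(B_{2m})=P(B)$, and $B_{2m}$ is a reordering of $B$ by (F2). Its entries in positions $i$ and $j$ are $\gamma_{2m+1}=\beta_i$ and $-\gamma_{2m}=\beta_j$. For $l\ne i,j$, its $l$-th entry is congruent to $\beta_l$ modulo $U$, and therefore equals $\beta_l$. This proves (c). ∎

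## 4. Proof of the theorem

We identify an ordered basis $D=(\delta_i)$ of $V^*$ with the linear isomorphism $D:\mathbb R^I\to V^*$, $e_i\mapsto\delta_i$.

### Step 1. From an arrangement to a scheme

Let $R$ be crystallographic and $B$ a base. The object set $X$ of $\mathcal C(R,B)$ consists of all bases obtained from $B$ by finite sequences of mutations. Put $\rho_i=\mu_i$. For $D=(\delta_i)\in X$, define integers $c^D_{ij}$ by
$$(\mu_iD)_j=\delta_j-c^D_{ij}\delta_i,\qquad\text{that is,}\qquad\mu_iD=D\sigma^D_i.\tag{2}$$

Axiom (M1) holds because $(\mu_iD)_i=-\delta_i$ and no root has coordinates of both signs in $D$. Axiom (M2) follows from Lemma 3(b), since $m$ is symmetric in $i$ and $j$. Axiom (C1) is part of Lemma 1(b). Applying (2) twice gives $\sigma_i^{\mu_iD}=(\sigma_i^D)^{-1}=\sigma_i^D$, which is (C2).

By (2), $\sigma^D_i=(\mu_iD)^{-1}D$. Composites therefore telescope, and
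$$\operatorname{Hom}(D',D)=\{D^{-1}D'\}\qquad\text{for all }D,D'\in X.$$
So the scheme is connected and simply connected. Moreover, $R^D$ is the image under $D^{-1}$ of the set of all entries of members of $X$.

Every root $\alpha$ is such an entry. To see this, apply Lemma 2 to a generic point and to its negative. It gives $D',D''\in X$ with $\alpha\in P(D')$ and $\alpha\notin P(D'')$. Along a sequence of mutations from $D'$ to $D''$, some step removes $\alpha$ from the positive roots. By (1), $\alpha$ is the entry negated in that step. Hence
$$R^D=D^{-1}(R).$$
Finiteness and (R1)–(R3) follow at once, and (R4) is Lemma 3(c). This proves part 1.

### Step 2. From a scheme to an arrangement

Let $\mathcal C$ be admissible and fix $o\in A$. Identify $V^*$ with $\mathbb R^I$ and put $R=R^o$. Since $\mathcal C$ is connected and simply connected, each $\operatorname{Hom}(a,o)$ has exactly one element $B_a\in GL(\mathbb Z^I)$. In particular $B_o=E$, and
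$$B_{\rho_ia}=B_a\sigma_i^{\rho_ia}=B_a\sigma_i^a.\tag{3}$$

By definition, $R$ consists of the vectors $\beta^a_i=B_a(e_i)$. These are primitive in $\mathbb Z^I$, and $R=-R$ by (R1), so $R$ is reduced. By (R3) we have $R=B_a(R^a)$, so each $B_a$ is a base by (R1). By (3), $B_{\rho_ia}$ is an $i$-mutation of $B_a$. Lemma 2 now shows that $R$ is crystallographic.

Consequently $B_{\rho_ia}=\mu_iB_a$, and $a\mapsto B_a$ maps $A$ onto the object set of $\mathcal C(R,E)$. By (2) and (3), this map preserves the Cartan matrices. To prove part 2, it remains to show that it is injective.

### Step 3. Each chamber carries only one object

Fix a generic point $v$. We show that $v\in K(B_a)$ for only one $a\in A$. Injectivity follows, since each $K(B_a)$ is a nonempty set of generic points.

Draw an arrow $a\to\rho_ia$ whenever $\beta^a_i(v)<0$. Since $\beta_i^{\rho_ia}=-\beta^a_i$, the objects $a$ and $\rho_ia$ are always joined by an arrow in one direction. Call an object with no outgoing arrow a *sink*. The sinks are exactly the objects $a$ with $v\in K(B_a)$. Each arrow lowers $h(a):=h_v(B_a)\in\mathbb N$ by one, so every object has a directed path to a sink.

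**Claim.** *From each object $a$, exactly one sink $s(a)$ can be reached.*

We use induction on $h(a)$. The claim is clear if $a$ is a sink. Otherwise, a directed path from $a$ to a sink begins with an arrow $a\to\rho_ia$, and by induction it ends at $s(\rho_ia)$. So it suffices to show that $s(\rho_ia)=s(\rho_ja)$ whenever $i\neq j$ and both $\beta_i^a(v)$ and $\beta_j^a(v)$ are negative.

In this situation all $m=m^a_{ij}$ roots in $\mathbb N\beta^a_i+\mathbb N\beta^a_j$ are negative at $v$. Consider the two walks of length $m$ from $a$ with labels $i,j,i,\dots$ and $j,i,j,\dots$. By Lemma 3(a), each step of either walk negates one of these roots, so both walks are directed paths. By (R4), the alternating walk of length $2m$ from $a$ is closed. One of our walks is its first half, and the other is its second half reversed. They therefore end at the same object $b$, and
$$s(\rho_ia)=s(b)=s(\rho_ja).$$
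This proves the claim.

The function $s$ takes the same value at both ends of every arrow. As $\mathcal C$ is connected, $s$ is constant. Since $s$ fixes every sink, there is only one sink. This proves part 2.

### Step 4. Independence of choices

Let $B$ and $B'$ be bases of a crystallographic set $R$. Lemma 2, applied to a point of $K(B')$, gives an object $D$ of $\mathcal C(R,B)$ with $P(D)=P(B')$. By (F2), $B'$ is a reordering of $D$. We have $\mathcal C(R,D)=\mathcal C(R,B)$, and reordering $D$ only renames indices and objects. So $\mathcal C(R,B')$ is equivalent to $\mathcal C(R,B)$. Also, a linear isomorphism $\psi$ identifies $\mathcal C(R,B)$ with $\mathcal C(\psi R,\psi B)$.

In the other direction, the sets $R^o$ at different objects are equivalent by (R3) and connectedness. An equivalence of Cartan schemes only permutes the coordinates of the real roots.

Both assignments are thus well defined on equivalence classes, and they are mutually inverse by parts 1 and 2. This proves part 3. ∎

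## 5. Remarks

**The bijection is Cuntz's map $\Lambda$.** In [Cu1], a word in $I$ defines a sequence of wall crossings from a chamber with ordered base $B$. These crossings are our mutations. Two words give the same object when they induce the same linear map, that is, when they carry $B$ to the same ordered base. Sending a word to that base identifies the scheme of [Cu1] with $\mathcal C(R,B)$.

**The length formula is a consequence.** Steps 2 and 3 show that $a\mapsto K(B_a)$ is a bijection from $A$ to the set of chambers. Take $v\in K(E)$, so that $o$ is the sink. There is a directed path of length $h(a)$ from $a$ to $o$. No walk from $a$ to $o$ is shorter, because each step changes $h$ by one. Thus the length of the morphism $B_a$ is the number of roots in $R^a_+$ that it makes negative. For admissible schemes this recovers [HY, Lemma 8(iii)], which is an input to [HW].

**Step 3 cannot be omitted.** Take the vertices of an octagon as objects, and label its edges alternately $1$ and $2$ to define $\rho_1$ and $\rho_2$. Let every Cartan matrix be $2\,\mathrm{Id}$. This scheme is connected and simply connected, and its real roots $\{\pm e_1,\pm e_2\}$ satisfy (R1)–(R3). Yet it has eight objects and only four chambers. Axiom (R4) excludes it, and Step 3 is the only place where that axiom is used as a hypothesis.
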